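\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{microtype}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\newcommand{\G}{\mathcal G}

\title{Sharp bounds for the Erd\H{o}s--Pach--Spencer problem\\ on diameter and mean distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The inverse degree of a graph is the sum of the reciprocals of its degrees. Erd\H{o}s, Pach and Spencer (1988) showed that, for fixed $r\ge 3$, the largest diameter and the largest mean distance of a connected graph of order $n$ and inverse degree at most $r$ both have order $\frac{\log n}{\log\log n}$. They left a gap between the constants. We prove that the correct constants are $2\lceil r\rceil-2$ and $\lceil r\rceil-2$, and we find the largest diameter up to an additive constant. We also solve the problem when a graph $H$ of chromatic number $k+1\ge3$, such as $K_{k+1}$, is forbidden: in both constants, $r$ is replaced by $(1-\frac1k)r$. More generally, for every $H$ and all $n$, $\delta$ and $r$, we determine up to $O(r)$ the largest diameter of a connected $H$-free graph of order $n$, minimum degree at least $\delta$ and inverse degree at most $r$.
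\end{abstract}

\section{Introduction}

We work with finite simple graphs, and logarithms are natural. Let $G$ be a connected graph of order $n\ge2$. We write $d(v)$ for the degree of a vertex $v$, and $\diam(G)$ and $\rad(G)$ for the \emph{diameter} and the \emph{radius} of $G$. The \emph{mean distance} $\mu(G)$ is the average distance over the $\binom n2$ pairs of vertices. For $X\subseteq V(G)$, let $e(X)$ be the number of edges inside $X$, let $\partial(X)$ be the number of edges with exactly one end in $X$, and let $\rho(X)=\sum_{v\in X}1/d(v)$. The \emph{inverse degree} of $G$ is $\rho(G)=\rho(V(G))$.

The basic result on how degrees restrict the diameter is the following.

\begin{theorem}\label{ThmClassical}
\textup{(Moon \cite{Moon}, Erd\H{o}s et al.\ \cite{EPPT}).} A connected graph of order $n$ and minimum degree $\delta\ge2$ has diameter at most $\frac{3n}{\delta+1}+O(1)$.
\end{theorem}

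Kouider and Winkler \cite{KW} proved the analogous bound $\frac{n}{\delta+1}+2$ for the mean distance. Two ways of strengthening such bounds were proposed in the late 1980s.

The first is to forbid a subgraph. We call $G$ \emph{$H$-free} if none of its subgraphs is isomorphic to $H$. Erd\H{o}s, Pach, Pollack and Tuza \cite{EPPT} conjectured the best coefficient of $n/\delta$ for $K_{k+1}$-free graphs. Czabarka, Singgih and Sz\'ekely \cite{CSS} refuted this for odd $k$ and proposed the coefficient $3-\frac2k$. Chen and Chen \cite{CC} recently refuted the new conjecture for all $k\ge7$, and with it the original one for even $k\ge8$.

The second is to use all the degrees instead of the smallest one. We always have $\rho(G)\le n/\delta$, with equality for regular graphs, and the program Graffiti \cite{Faj} conjectured that $\mu(G)\le\rho(G)$. Erd\H{o}s, Pach and Spencer showed that an unbounded factor is needed.

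\begin{theorem}\label{ThmEPS}
\textup{(Erd\H{o}s et al.\ \cite{EPS}).} Fix $r\ge3$. Let $\mu(n,r)$ and $D(n,r)$ be the largest mean distance and the largest diameter of a connected graph $G$ of order $n$ with $\rho(G)\le r$. Then
\[
\left(\frac23\left\lfloor\frac r3\right\rfloor+o(1)\right)\frac{\log n}{\log\log n}\le\mu(n,r)\le D(n,r)\le(6r+o(1))\frac{\log n}{\log\log n}.
\]
\end{theorem}

Dankelmann, Swart and van den Berg \cite{DSB} lowered $6r$ to $3r+2$, and we know of no later improvement. For planar graphs, Fulek, Mori\'c and Pritchard \cite{FMP} proved that $\diam(G)\le\frac52\rho(G)$.
\vskip 2mm
Here we close the gap in Theorem \ref{ThmEPS}. For every fixed $r>1$, we show that
\[
D(n,r)=(2\lceil r\rceil-2+o(1))\frac{\log n}{\log\log n}\quad\text{and}\quad
\mu(n,r)=(\lceil r\rceil-2+o(1))\frac{\log n}{\log\log n}.
\]
We also treat the two strengthenings together. For $H$-free graphs with $\chi(H)=k+1\ge3$, the same formulas hold with $(1-\frac1k)r$ in place of $r$. Our results allow a prescribed minimum degree, and they allow $r$ to grow with $n$.

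Section \ref{SecConstr} gives the constructions. In Section \ref{SecDiam}, we determine the largest diameter up to an additive term $O(r)$, for every forbidden graph (Theorems \ref{ThmDiam} and \ref{ThmBip}). In Section \ref{SecMean}, we obtain the asymptotic formulas for the diameter, radius and mean distance (Theorem \ref{ThmAsym}). We do not determine the best coefficient in the problem of Erd\H{o}s, Pach, Pollack and Tuza. That problem is the extreme case $r=n/\delta$, in which the coefficient is absorbed by our error term.

We finish the introduction with the notation shared by the three sections. Except in Theorem \ref{ThmBip}, we fix a graph $H$ with $\chi(H)=k+1\ge3$ and put $\alpha=\frac{k}{k-1}$. We also allow $k=\infty$ and $\alpha=1$, which means that no subgraph is forbidden; every graph then counts as $H$-free and as $k$-colorable. For integers $n\ge2$, $\delta\ge1$ and a real number $r$ with $1\le r\le n/\delta$, let $\G(n,\delta,r)$ be the family of connected $H$-free graphs of order $n$, minimum degree at least $\delta$ and inverse degree at most $r$.

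Put $x=n/\delta$. A pair $(m,\ell)$ of positive integers is \emph{admissible} if
\begin{equation}\label{EqAdm}
m\alpha+2m\ell\left(\frac mx\right)^{1/\ell}\le r.
\end{equation}
Let $\Phi(x,r)$ be the maximum of $2m\ell$ over all admissible pairs, or $0$ if there is none. We shall prove that the largest diameter in $\G(n,\delta,r)$ is $\Phi(x,r)+O(r)$.

For the asymptotic statements, put
\[
y=\frac{n}{\delta r},\qquad\Lambda=\frac{\log y}{\log\log y},\qquad m_0=\left\lceil\frac r\alpha\right\rceil-1.
\]
Thus $m_0$ is the largest integer with $m_0\alpha<r$. By the \emph{asymptotic regime} we mean that $y\to\infty$, and that either $r>\alpha$ is fixed or $r\to\infty$.

The \emph{layers} from a vertex $v$ are the sets $L_i$ of vertices at distance $i$ from $v$. We write $n_i=|L_i|$ and $w_i=\rho(L_i)$. All neighbors of a vertex of $L_i$ lie in $L_{i-1}\cup L_i\cup L_{i+1}$, so every nonempty layer satisfies
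\begin{equation}\label{EqLayer}
w_i\ge\frac{n_i}{n_{i-1}+n_i+n_{i+1}}.
\end{equation}
Finally, we use the Erd\H{o}s--Stone theorem with the error term of Erd\H{o}s \cite{Erd} and Simonovits \cite{Sim}. There are constants $c\in(0,1]$ and $C_0\ge1$, depending only on $H$, such that every nonempty set $X$ of vertices of an $H$-free graph satisfies
\begin{equation}\label{EqES}
2e(X)\le\left(\frac1\alpha+C_0|X|^{-c}\right)|X|^2.
\end{equation}
For $k=\infty$ this is trivial.

\section{Constructions}\label{SecConstr}

As in \cite{EPS}, the logarithmic factor comes from rapidly growing layers, and as in \cite{CC,CSS}, we avoid $H$ by keeping the graph $k$-colorable. Fix positive integers $m$, $h$, $\delta$, a real number $q\ge8$, and integers $N_1,\ldots,N_m\ge4\delta q^h$. Set $s_1=\delta$ and $s_{i+1}=\lceil qs_i\rceil$. By induction,
\begin{equation}\label{EqSizes}
s_i\le\delta q^{i-1}+\frac{q^{i-1}-1}{q-1}\le2\delta q^{i-1}.
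\end{equation}
We build a graph $F$ from pairwise disjoint pieces. To \emph{join} two sets is to add all edges between them.\\

\noindent\textbf{(A)} For every $j\in\{1,\ldots,m\}$, the \emph{core} $Q_j$ is a complete $k$-partite graph on $N_j$ vertices whose part sizes differ by at most one. For $k=\infty$ it is a complete graph, with parts of size one. Let $P_j$ be a smallest nonempty part of $Q_j$.

\noindent\textbf{(B)} For every $j\in\{1,\ldots,m\}$ and $i\in\{1,\ldots,h\}$, take two independent sets $S_{j,i}$ and $S'_{j,i}$ of size $s_i$. For $i<h$, join $S_{j,i}$ to $S_{j,i+1}$, and join $S'_{j,i}$ to $S'_{j,i+1}$.

\noindent\textbf{(C)} For every $j\in\{1,\ldots,m\}$, join both $S_{j,h}$ and $S'_{j,h}$ to $V(Q_j)\setminus P_j$.

\noindent\textbf{(D)} For every $j\in\{1,\ldots,m-1\}$, join $S'_{j,1}$ to $S_{j+1,1}$.\\

The pieces form the chain
\[
S_{1,1},\ldots,S_{1,h},\ Q_1,\ S'_{1,h},\ldots,S'_{1,1},\ S_{2,1},\ \ldots,\ S'_{m,1},
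\]
and every edge lies inside a piece or between consecutive pieces. We begin with the structure of $F$.

\begin{lemma}\label{LemStructure}
The graph $F$ is connected and $k$-colorable, and hence $H$-free. Moreover, $\diam(F)\ge2mh$, and the distance between $Q_1$ and $Q_m$ is at least $2(m-1)h$.
\end{lemma}
\begin{proof}
Connectivity is clear, and the two distance bounds follow by counting the pieces of the chain. For finite $k$, color the chain from left to right. Give each set in part \textbf{(B)} a single color, using different colors on consecutive sets. On reaching $Q_j$, give $P_j$ and $S'_{j,h}$ the color of $S_{j,h}$, and give the other parts of $Q_j$ the remaining colors. This coloring is proper.
\end{proof}

The next lemma shows that each core costs little more than $\alpha$ in inverse degree.

\begin{lemma}\label{LemCost}
The minimum degree of $F$ is at least $\delta$, and $\rho(F)\le m\alpha+\frac{2m(h+1)}{q}$.
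\end{lemma}
\begin{proof}
Every vertex of $S_{j,i}$ or $S'_{j,i}$ has degree at least $qs_i\ge\delta$. For $i<h$, this holds because $s_{i+1}\ge qs_i$. For $i=h$, it holds because $|V(Q_j)\setminus P_j|\ge N_j/2\ge qs_h$ by \eqref{EqSizes}. So each of these $2mh$ sets contributes at most $1/q$ to $\rho(F)$.

Every vertex of $Q_j$ has degree at least $N_j/\alpha-1\ge\delta$. Since $\alpha\le2$ and $N_j\ge4q$, the core $Q_j$ contributes at most
\[
\frac{N_j}{N_j/\alpha-1}=\alpha+\frac{\alpha^2}{N_j-\alpha}\le\alpha+\frac8{N_j}\le\alpha+\frac2q.\qedhere
\]
\end{proof}

It remains to control the order.

\begin{lemma}\label{LemOrder}
If $N_j=\lceil4\delta q^h\rceil$ for every $j$, then $F$ has at most $6m\delta q^h$ vertices.
\end{lemma}
\begin{proof}
The cores have at most $5m\delta q^h$ vertices. By \eqref{EqSizes} and $q\ge8$, the other pieces have at most $2m\cdot\frac87\cdot2\delta q^{h-1}\le m\delta q^h$ vertices.
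\end{proof}

Thus every order $n\ge6m\delta q^h$ can be reached by enlarging the cores, and the extra vertices may be distributed among the cores as we please. We now choose the parameters.

\begin{theorem}\label{ThmLower}
The following statements hold.

\noindent\textup{(i)} If $\Phi(x,r)\ge8r$, then $\G(n,\delta,r)$ contains a $k$-colorable graph of diameter at least $\Phi(x,r)-2r$.

\noindent\textup{(ii)} In the asymptotic regime, $\G(n,\delta,r)$ contains a $k$-colorable graph $F$ with
\[
\diam(F)\ge(2-o(1))m_0\Lambda\quad\text{and}\quad\mu(F)\ge(1-o(1))(m_0-1)\Lambda.
\]
\end{theorem}
\begin{proof}
For part (i), let $(m,\ell)$ be admissible with $2m\ell=\Phi(x,r)$. Put $q=(x/m)^{1/\ell}$ and $h=\ell-1$. By \eqref{EqAdm}, we have $m\le r$ and $q\ge2m\ell/r\ge8$. In particular, $\ell\ge4$. Since $6m\delta q^h\le m\delta q^\ell=n$, we may take $F$ of order $n$. Lemma \ref{LemCost} and \eqref{EqAdm} give $\rho(F)\le r$, and Lemma \ref{LemStructure} gives $\diam(F)\ge2m(\ell-1)\ge\Phi(x,r)-2r$.

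For part (ii), put
\[
q=\log y,\qquad h=\lfloor\Lambda\rfloor-1,\qquad m=\left\lfloor\frac{r}{\alpha+2/\log\log y}\right\rfloor.
\]
Then $\rho(F)\le r$ by Lemma \ref{LemCost}. If $r$ is fixed, then $m=m_0$ for large $y$. If $r\to\infty$, then $m=(1-o(1))m_0$. Since $q^\Lambda=y$, we have $6m\delta q^h\le6n/\log y=o(n)$. Start with the graph in Lemma \ref{LemOrder}, and divide the missing vertices as evenly as possible between $Q_1$ and $Q_m$. The bound on the diameter follows from Lemma \ref{LemStructure}. If $m\ge2$, then $(\frac14-o(1))n^2$ pairs of vertices are at distance at least $2(m-1)h$, which gives the bound on $\mu(F)$. For $m=1$ that bound is trivial.
\end{proof}

\section{Upper bounds on the diameter}\label{SecDiam}

We first show that a large set with few outgoing edges costs about as much as a core.

\begin{lemma}\label{LemSet}
Let $G$ be a connected $H$-free graph of order at least $2$. Every nonempty $X\subseteq V(G)$ satisfies
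\[
\rho(X)\ge\alpha-4C_0|X|^{-c}-\frac{4\partial(X)}{|X|^2}.
\]
\end{lemma}
\begin{proof}
Put $z=C_0|X|^{-c}+\partial(X)/|X|^2$. By the Cauchy--Schwarz inequality and \eqref{EqES},
\[
\rho(X)\ge\frac{|X|^2}{2e(X)+\partial(X)}\ge\frac1{1/\alpha+z}\ge\alpha-\alpha^2z\ge\alpha-4z.\qedhere
\]
\end{proof}

Now fix $G\in\G(n,\delta,r)$ with diameter $D$, and let $L_0,\ldots,L_D$ be the layers from a vertex of eccentricity $D$. Put $n_{-1}=n_{D+1}=0$ and
\[
a_i=\max\{1,3n_i/\delta\}\qquad(-1\le i\le D+1).
\]
By \eqref{EqLayer},
\begin{equation}\label{EqA}
w_i\ge\frac{a_i}{a_{i-1}+a_i+a_{i+1}}\qquad\text{whenever }a_i>1.
\end{equation}
An index $i\in\{0,\ldots,D\}$ is a \emph{top} if $a_i\ge\max\{a_{i-1},a_{i+1}\}$. It is \emph{regular} if $a_i$ lies strictly between $a_{i-1}$ and $a_{i+1}$. For a regular index, put $t_i=\max\{a_{i-1},a_{i+1}\}/a_i$, and call $i$ \emph{steep} if $t_i\ge2$. By \eqref{EqA}, every regular index satisfies
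\begin{equation}\label{EqRegular}
w_i\ge\frac1{t_i+2}.
\end{equation}
Let $J_0$ be the set of steep indices, and let
\[
U=\sum_{i=-1}^{D}|\log a_{i+1}-\log a_i|
\]
be the total variation of the sequence $\log a_i$. The next lemma shows that all but $O(r)$ indices are steep.

\begin{lemma}\label{LemSteep}
The following statements hold.

\noindent\textup{(i)} Every top $p$ has $a_p>1$. There are at most $3r$ tops, and $|J_0|\ge D-13r$.

\noindent\textup{(ii)} $\sum_{i\in J_0}\log t_i\le U\le2\sum_p\log a_p$, where $p$ runs over the tops.
\end{lemma}
\begin{proof}
For $0\le i\le D$ we have $n_{i-1}+n_i+n_{i+1}>\delta$, so one of $a_{i-1},a_i,a_{i+1}$ exceeds $1$. Hence every top $p$ has $a_p>1$, and $w_p\ge\frac13$ by \eqref{EqA}. So the number $\tau$ of tops satisfies $1\le\tau\le3r$.

Call $i\in\{0,\ldots,D\}$ a \emph{bottom} if it is neither a top nor regular. A bottom satisfies $a_i\le\min\{a_{i-1},a_{i+1}\}$. If $a_{i-1}\le a_i$ and $i$ is not a top, then $a_i<a_{i+1}$. So whenever $a_i\le a_{i+1}$, the sequence increases strictly from $i+1$ until it reaches a top. It follows that there are at most two bottoms between consecutive tops. Since $a_{-1}\le a_0$, there is at most one bottom before the first top, and by symmetry at most one after the last. Thus there are at most $2\tau\le6r$ bottoms. By \eqref{EqRegular}, at most $4r$ regular indices are not steep. This proves part (i).

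For part (ii), each $\log t_i$ is a term of $U$, and distinct indices give distinct terms. Since $a_{-1}=a_{D+1}$, the sum $U$ is twice the total increase of $\log a_i$. Every maximal strictly increasing run ends at a top $p$, and its increase is at most $\log a_p$.
\end{proof}

A top may cost less than $\alpha$, so we single out the tops that are separated by deep valleys. Fix $\eta\in(0,1)$ with $\max_ia_i\ge1/\eta$. An \emph{$\eta$-range} is a sequence of indices
\[
-1=v_0<p_1<v_1<\cdots<p_m<v_m=D+1
\]
such that $\max\{a_{v_{j-1}},a_{v_j}\}\le\eta a_{p_j}$ for every $j$. There is one with $m=1$. Choose an $\eta$-range with $m$ as large as possible and, subject to this, with $\prod_ja_{p_j}/\prod_ja_{v_j}$ as large as possible. Then $a_{p_j}$ is the maximum of $a_i$ on $[v_{j-1},v_j]$. Also, $a_{v_{j-1}}$ is its minimum on $[v_{j-1},p_j]$, and $a_{v_j}$ is its minimum on $[p_j,v_j]$. Otherwise we could move one index and increase the product; for $v_0$ and $v_m$ the statement is trivial. In particular, each $p_j$ is a top, so $m\le3r$.

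These $m$ tops account for nearly all of the variation.

\begin{lemma}\label{LemVariation}
$U\le2m\log\frac{3x}{m}+6r\log\frac1\eta$.
\end{lemma}
\begin{proof}
Suppose that $v_{j-1}\le i<i'\le p_j$ and $a_{i'}\le\eta a_i$. Then
\[
a_{v_{j-1}}\le a_{i'}\le\eta a_i\le\eta a_{p_j}.
\]
Hence $v_{j-1}<i<i'<p_j$, and inserting $i$ and $i'$ gives a longer $\eta$-range, a contradiction. So every maximal strictly decreasing run in $[v_{j-1},p_j]$ lowers $\log a_i$ by less than $\log\frac1\eta$. Each such run starts at a top in the open interval $(v_{j-1},p_j)$. If this interval contains $\tau'$ tops, then the variation of $\log a_i$ on $[v_{j-1},p_j]$ is at most $\log a_{p_j}+2\tau'\log\frac1\eta$.

The symmetric bound holds on $[p_j,v_j]$. By Lemma \ref{LemSteep} (i), we obtain
\[
U\le2\sum_{j=1}^m\log a_{p_j}+6r\log\frac1\eta.
\]
Since $\sum_ja_{p_j}\le3n/\delta=3x$, the lemma follows from the concavity of the logarithm.
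\end{proof}

We next show that each of them costs almost $\alpha$, and that this cost is carried by few layers. Put $C_1=12C_0+8$.

\begin{lemma}\label{LemPeaks}
There is a set $I$ of at most $360r$ indices such that $\sum_{i\in I}w_i\ge m(\alpha-C_1\eta^c)$.
\end{lemma}
\begin{proof}
Fix $j$, and put $M=n_{p_j}$. Then $M\ge\frac1{3\eta}$. Every layer with index in $[v_{j-1},v_j]$ has at most $M$ vertices, and the two end layers have at most $\eta M$. Let $I_j$ be the set of indices strictly between $v_{j-1}$ and $v_j$. By \eqref{EqLayer},
\begin{equation}\label{EqM}
w_i\ge\frac{n_i}{3M}\qquad(i\in I_j).
\end{equation}
Call $i\in I_j$ \emph{big} if $n_i\ge M/24$. Let $A_j$ consist of the indices in $I_j$ whose distance from the nearest big index of $I_j$ is at most $1$, and let $A_j'$ consist of those for which it is exactly $2$. Put $X=\bigcup_{i\in A_j}L_i$, so that $|X|\ge M$.

An edge leaving $X$ goes from a layer $L_i$ with $i\in A_j$ to a layer $L_{i'}$ with $i'=i\pm1\notin A_j$. At most $2\eta M^2$ such edges have $i'\in\{v_{j-1},v_j\}$. For all the others, $i'\in A_j'$ and $i$ is not big. Hence, by \eqref{EqM},
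\[
\partial(X)\le2\eta M^2+\frac M{12}\sum_{i'\in A_j'}n_{i'}\le M^2\Bigl(2\eta+\frac14\sum_{i'\in A_j'}w_{i'}\Bigr).
\]
Lemma \ref{LemSet} now gives
\[
\sum_{i\in A_j\cup A_j'}w_i=\rho(X)+\sum_{i'\in A_j'}w_{i'}\ge\alpha-4C_0(3\eta)^c-8\eta\ge\alpha-C_1\eta^c.
\]
Let $I$ be the union of the pairwise disjoint sets $A_j\cup A_j'$. Every big index has $w_i\ge\frac1{72}$ by \eqref{EqM}. So there are at most $72r$ big indices in all, and $|I|\le5\cdot72r$.
\end{proof}

Combining these estimates produces an admissible pair and proves our main theorem.

\begin{theorem}\label{ThmDiam}
There is a constant $C$, depending only on $H$, such that whenever $\G(n,\delta,r)$ is nonempty,
\[
\Phi(n/\delta,r)-8r\le\max_{G\in\G(n,\delta,r)}\diam(G)\le\Phi(n/\delta,r)+Cr.
\]
\end{theorem}
\begin{proof}
The lower bound follows from Theorem \ref{ThmLower} (i). For the upper bound, put $N=|J_0|$. Since $D\le N+13r$, we may assume that $N>720r/c$. Let $q_0\ge2$ be the geometric mean of the numbers $t_i$ with $i\in J_0$, and put $\eta=q_0^{-2/c}$. If $\max_ia_i<1/\eta$, then Lemma \ref{LemSteep} gives
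\[
N\log q_0\le U\le6r\log\frac1\eta=\frac{12r}{c}\log q_0,
\]
contrary to our assumption. So Lemmas \ref{LemVariation} and \ref{LemPeaks} apply with this $\eta$.

Put $J=J_0\setminus I$ and $N'=|J|$. Then $N'\ge N-360r\ge N/2$. Define $q$ by $q^{N'}=q_0^N$, so that $2\le q_0\le q\le q_0^2$. By Lemmas \ref{LemSteep} (ii) and \ref{LemVariation},
\[
N'\log q\le U\le2m\log\frac xm+2m\log3+\frac{12r}{c}\log q_0.
\]
Since $2m\log3\le12r\log q$ and $c\le1$, it follows that
\begin{equation}\label{EqFirst}
\Bigl(N'-\frac{24r}{c}\Bigr)\log q\le2m\log\frac xm.
\end{equation}

The function $z\mapsto1/(e^z+2)$ is decreasing and convex for $z\ge\log2$, and the average of $\log t_i$ over $J$ is at most $\log q$. By \eqref{EqRegular} and Jensen's inequality, $\sum_{i\in J}w_i\ge\frac{N'}{q+2}$. Also, $\eta^c=q_0^{-2}\le\frac1q\le\frac2{q+2}$. As $I$ and $J$ are disjoint, Lemma \ref{LemPeaks} yields
\[
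r\ge m\alpha+\frac{N'-2C_1m}{q+2}.
\]
Using $m\le3r$, we obtain
\begin{equation}\label{EqSecond}
N'-(6C_1+2)r\le q(r-m\alpha).
\end{equation}

Put $C_2=\frac{24}{c}+6C_1+2$ and $\ell=\bigl\lfloor\frac{N'-C_2r}{2m}\bigr\rfloor$. If $\ell\ge1$, then \eqref{EqFirst} gives $(m/x)^{1/\ell}\le1/q$, and \eqref{EqSecond} gives $2m\ell/q\le r-m\alpha$. So $(m,\ell)$ is admissible, and $2m\ell\le\Phi(x,r)$. The last inequality is trivial if $\ell\le0$. Therefore
\[
D\le N'+373r\le2m(\ell+1)+(C_2+373)r\le\Phi(x,r)+(C_2+379)r.\qedhere
\]
\end{proof}

For the remaining forbidden graphs, the logarithmic factor disappears.

\begin{theorem}\label{ThmBip}
For every bipartite graph $H$ there is a constant $C$ such that every connected $H$-free graph $G$ of order at least $2$ satisfies $\diam(G)\le C\rho(G)$.
\end{theorem}
\begin{proof}
By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, there are constants $c'\in(0,1]$ and $C'$, depending only on $H$, such that $2e(X)\le C'|X|^{2-c'}$ for all $X\subseteq V(G)$. The proof of Lemma \ref{LemSteep} does not use the forbidden graph, so we may apply it with $\delta=1$ and $r=\rho(G)$.

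If $p$ is a top, then $L_{p-1}\cup L_p\cup L_{p+1}$ has at most $3n_p$ vertices. So the degrees in $L_p$ sum to at most $9C'n_p^{2-c'}$, and the Cauchy--Schwarz inequality gives $w_p\ge n_p^{c'}/(9C')$. Hence $\log a_p=\log(3n_p)=O(w_p)$, and
\[
(D-13r)\log2\le U\le2\sum_p\log a_p=O(r).\qedhere
\]
\end{proof}

\begin{remark}
Let $r>\alpha$ be fixed and $x\to\infty$. For $m\le m_0$, condition \eqref{EqAdm} reads $\ell\log\frac{2m\ell}{r-m\alpha}\le\log\frac xm$. The largest such $\ell$ is $(1+o(1))\frac{\log x}{\log\log x}$, so the maximum defining $\Phi$ is eventually attained at $m=m_0$. Theorem \ref{ThmDiam} therefore shows that the largest diameter is $z+O(1)$, where $z$ is the solution of
\[
z\log\frac{z}{r-m_0\alpha}=2m_0\log\frac n\delta.
\]
We have made no effort to optimize the additive constants.
\end{remark}

\section{Upper bounds on the mean distance}\label{SecMean}

The layers from a single vertex do not determine the mean distance, so we now work with balls. Let $B(v,j)$ be the set of vertices at distance at most $j$ from $v$. We pack disjoint balls and connect their centers by a tree, as Dankelmann and Entringer \cite{DE} did for graphs of given minimum degree. Throughout this section, $G\in\G(n,\delta,r)$.

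We first show that a ball whose growth has stalled costs more than $\alpha$. The strict inequality is needed when $r/\alpha$ is an integer.

\begin{lemma}\label{LemStall}
For every $K\ge1$ there is a positive integer $s(K)$, depending only on $K$ and $H$, with the following property. Let $s=s(K)$ and $j\ge1$. If $v$ has eccentricity at least $j+s$ and $|B(v,j+s)|\le K|B(v,j)|$, then $\rho(B(v,j+s))>\alpha$.
\end{lemma}
\begin{proof}
Let $s$ be a multiple of $4$ with $s\ge16K^2$, $s>8/c+8$ and $s^{c/2}>12C_0K$. Consider the layers from $v$, and put $M=|B(v,j+s)|$. Then $M>s$.

Choose $i$ with $j<i\le j+s/4$ and $n_i\le4M/s$, and put $X=B(v,i)$. Since $|X|\ge M/K$, inequality \eqref{EqLayer} gives
\[
\frac{4\partial(X)}{|X|^2}\le\frac{4K^2n_in_{i+1}}{M^2}\le\frac{n_{i+1}}{M}\le w_{i+1}.
\]
By Lemma \ref{LemSet}, $\rho(B(v,i+1))\ge\alpha-4C_0KM^{-c}$.

Now start at the layer with index $j+s/2$. Whenever a neighboring layer is more than $M^{c/2}$ times as large as the current one, move to it. The layers of $B(v,j+s)$ have between $1$ and $M$ vertices, so we stop after fewer than $2/c$ moves. The final index $i'$ satisfies $i+1<i'<j+s$. By \eqref{EqLayer},
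\[
w_{i'}\ge\tfrac13M^{-c/2}>4C_0KM^{-c}.
\]
Adding the two estimates proves the lemma.
\end{proof}

In the other direction, a ball of small inverse degree that never stalls must grow very fast.

\begin{lemma}\label{LemGrow}
Fix $\varepsilon,A>0$ and a positive integer $s$, and put $R=\lceil(1+\varepsilon)\Lambda\rceil$. If $y$ is sufficiently large, then every vertex $v$ satisfies at least one of the following.

\noindent\textup{(i)} $\rho(B(v,R))>A$.

\noindent\textup{(ii)} $|B(v,j+s)|\le2|B(v,j)|$ for some $j\in\{1,\ldots,R-s\}$.

\noindent\textup{(iii)} $|B(v,R)|\ge y^{\varepsilon/2}\,n/r$.
\end{lemma}
\begin{proof}
Suppose that (i) and (ii) fail. Put $b_i=|B(v,i)|$ and $\gamma=2^{1/s}$, and let $g_i=b_{i+1}/b_i$ for $1\le i\le R-1$. Call $i$ \emph{fast} if $g_i\ge\gamma$, and \emph{slow} otherwise. Since (ii) fails, there are no $s$ consecutive slow indices.

Let $I$ be the set of $i\in\{2,\ldots,R-1\}$ for which $i-1$ is fast. For $i\in I$, inequality \eqref{EqLayer} gives
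\[
w_i\ge\frac{b_i-b_{i-1}}{b_{i+1}}\ge\frac{1-1/\gamma}{g_i}.
\]
Since (i) fails, $\sum_{i\in I}1/g_i\le A'$, where $A'=A/(1-1/\gamma)$. In particular, $I$ contains at most $2A'$ slow indices. Every maximal run of slow indices starts at $1$ or at a slow index of $I$. So there are at most $s(2A'+1)$ slow indices, and $|I|=R-O(1)$.

By the inequality of arithmetic and geometric means,
\[
b_R\ge b_1\prod_{i\in I}g_i\ge\delta\left(\frac{|I|}{A'}\right)^{|I|}=\delta\exp\bigl((1-o(1))R\log R\bigr)=\delta y^{1+\varepsilon-o(1)}.
\]
As $\delta y=n/r$, this gives (iii).
\end{proof}

The last lemma converts a short tree into distance bounds.

\begin{lemma}\label{LemTree}
Let $T$ be a subtree of $G$ with $t$ edges. Suppose that the distance from a vertex of $G$ to $T$ is always at most $R_1$, and is at most $R_2$ on average. Then
\[
\diam(G)\le t+2R_1,\qquad\rad(G)\le\frac{t+1}2+R_1,\qquad\mu(G)\le\frac n{n-1}\Bigl(\frac t2+2R_2\Bigr).
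\]
\end{lemma}
\begin{proof}
The first two bounds hold because $T$ has diameter at most $t$ and radius at most $\frac{t+1}2$. For the third, map every vertex $v$ to a nearest vertex $\pi(v)$ of $T$. Each edge of $T$ separates $\pi(u)$ from $\pi(v)$ in $T$ for at most $n^2/2$ ordered pairs $(u,v)$. So the distances between all ordered pairs of vertices sum to at most $tn^2/2+2R_2n^2$.
\end{proof}

We can now match the constructions of Section \ref{SecConstr}.

\begin{theorem}\label{ThmAsym}
In the asymptotic regime, with all maxima taken over $G\in\G(n,\delta,r)$,
\begin{align*}
\max\diam(G)&=(2+o(1))\,m_0\Lambda,\\
\max\rad(G)&=(1+o(1))\,m_0\Lambda,\\
\max\mu(G)&=(m_0-1+o(m_0))\,\Lambda.
\end{align*}
\end{theorem}
\begin{proof}
The lower bounds follow from Theorem \ref{ThmLower} (ii) and $\rad(G)\ge\frac12\diam(G)$. For the upper bounds, fix $\varepsilon\in(0,\frac12)$, put $R=\lceil(1+\varepsilon)\Lambda\rceil$, and let $y$ be large.

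Suppose first that $r$ is fixed. Put $K=r/\varepsilon$ and $s=s(K)+1$. We may assume that $\diam(G)\ge2s$, so every vertex has eccentricity at least $s$. Call a vertex $u$ an \emph{anchor} if $|B(u,s)|\le K|B(u,1)|$. By Lemma \ref{LemStall} with $j=1$, every anchor satisfies $\rho(B(u,s))>\alpha$.

Every vertex of degree at least $\varepsilon n/r$ is an anchor. Since $\rho(G)\le r$, all but at most $\varepsilon n$ vertices are therefore anchors. We claim that every vertex $v$ is within distance $R$ of an anchor. Apply Lemma \ref{LemGrow} with $A=r$. Outcomes (i) and (iii) are impossible, so $|B(v,j+s)|\le2|B(v,j)|$ for some $j\le R$. As $\rho(B(v,j))\le r$, some $u\in B(v,j)$ has $d(u)\ge|B(v,j)|/r$. Then
\[
|B(u,s)|\le|B(v,j+s)|\le2r\,d(u)\le K|B(u,1)|,
\]
which proves the claim.

Let $Z$ be a maximal set of anchors whose pairwise distances exceed $2s$. The balls $B(u,s)$ with $u\in Z$ are disjoint, so $|Z|\alpha<r$, that is, $|Z|\le m_0$. Every anchor is within distance $2s$ of $Z$, and so every vertex is within distance $R_1=R+2s$ of $Z$. Form an auxiliary graph on $Z$ in which two vertices are adjacent if their distance in $G$ is at most $2R_1+1$. It is connected because $G$ is connected. Hence $Z$ lies in a subtree of $G$ with at most $(m_0-1)(2R_1+1)$ edges. Lemma \ref{LemTree}, with $R_2=2s+\varepsilon R_1$, gives
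\begin{align*}
\diam(G)&\le(2+o(1))m_0R,\\
\rad(G)&\le(1+o(1))m_0R,\\
\mu(G)&\le(m_0-1+2\varepsilon+o(1))R.
\end{align*}
Since $\varepsilon$ is arbitrary, this settles the case of fixed $r$.

Now suppose that $r\to\infty$. We may assume that $\diam(G)\ge2R$, so every vertex has eccentricity at least $R$. Apply Lemma \ref{LemGrow} with $A=\alpha$ and $s=s(2)$. Together with Lemma \ref{LemStall}, it shows that every vertex $v$ satisfies
\[
\rho(B(v,R))>\alpha\quad\text{or}\quad|B(v,R)|\ge y^{\varepsilon/2}\,n/r.
\]
Build a set $Z$ by starting with one vertex and, for as long as possible, adding a vertex at distance exactly $2R+1$ from the current set. The balls $B(v,R)$ with $v\in Z$ are disjoint, so
\[
|Z|\le\frac r\alpha+ry^{-\varepsilon/2}=(1+o(1))m_0.
\]
The set $Z$ lies in a subtree with at most $(2R+1)|Z|$ edges, and every vertex is within distance $2R$ of $Z$. Apply Lemma \ref{LemTree} with $R_1=R_2=2R$. Since $m_0\to\infty$, the diameter of $G$ is at most $(2+o(1))m_0R$, and its radius and mean distance are at most $(1+o(1))m_0R$. Letting $\varepsilon\to0$ completes the proof.
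\end{proof}

\begin{remark}
Taking $k=\infty$, $\delta=1$ and $r$ fixed gives the formulas for $D(n,r)$ and $\mu(n,r)$ in the introduction. For the radius and the mean distance we obtain only the leading term. We have not proved an analogue of the additive estimate in Theorem \ref{ThmDiam} for them.
\end{remark}

\end{document}
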